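\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\G{\Gamma}
\def\s{\sigma}
\def\ee{\mathbf{e}}
\def\cp{\check\varphi}
\def\STr{\operatorname{STr}}
\def\diag{\operatorname{diag}}

\begin{document}

\title[Mirror self--duality of simple and Pham singularities]
{A Short Proof of the Mirror Self--Duality of Simple and Coprime Pham Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaufmann showed that the $A,D,E$ singularities and the Pham singularities with coprime exponents are their own mirrors under orbifolding by the grading operator and dualizing. We give a short, elementary proof, which includes the existence and uniqueness of the multiplication on the whole dual. The gradings determine the group action, and there is a multiplication which vanishes only where it is forced to.
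\end{abstract}
\maketitle

\section*{Introduction}

In \cite[Theorem 4.1]{Ka2} Kaufmann considers a simple or coprime Pham singularity $f$ and the group $\G$ generated by its exponential grading operator. His theorem has three parts. The orbifold $\G M_f$ has only the scalars as invariants. Its dual carries a projectively unique maximally non--degenerate structure of a degenerate $\G$--Frobenius algebra. The invariants of the dual form the Milnor ring $M_f$, with the mirror bi--grading. The proof tabulates, family by family, both gradings and the group action, first on the orbifold and then on the dual. Beyond $A_n$, the multiplication and its uniqueness are obtained by inspection of these data.

We replace the calculations by three observations. First, the character of the orbifold is faithful, so its twisted sectors contain no invariants. Second, the sum of the two gradings of the dual determines the group action, while their difference is constant on each sector. Hence only one rational number per sector has to be computed. Third, there is a multiplication which is non--zero whenever the gradings and the metric allow it. Such a multiplication is automatically maximal. It is unique because the homogeneous components are lines, apart from one plane for $D_4,D_6,\dots$.

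The spaces involved go back to Intriligator and Vafa \cite{IV}. For the duality of their spectra see \cite{BH,KY}. Fan, Jarvis and Ruan \cite{FJR} defined a product on the invariants by means of a virtual cycle and computed it for each simple singularity. This was extended to invertible polynomials by Krawitz \cite{Kr}; for recent results on $A,D,E$ Frobenius manifolds see \cite{Ba}. These theorems concern only the invariants, and we do not use them.

Some of our ingredients are known. Comparing degrees to find the product, treating Pham singularities as tensor products, and the generator of $\G$ used for $D_{n+1}$ all come from \cite{Ka2}. Our weight is half the $W$--degree of \cite{FJR}, up to inverting group elements. The trace formula in Lemma \ref{axioms} is essentially Wall's \cite{Wa}. Twisting a pairing by a square root of a character is done on the orbifold side in \cite{Ka1,BTW}. From \cite{Ka2} we use only definitions. The one fact we assume is that the Milnor ring of an isolated quasi--homogeneous singularity is a complete intersection and a graded Frobenius algebra.

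The statement in \cite{Ka2} leaves implicit a choice of signs, the second metric, and the vectors on which maximality and uniqueness are tested. The theorem is sensitive to all three, so we make them explicit.

Section 1 recalls the definitions. Section 2 contains the general arguments, and Section 3 the theorem and its proof. Section 4 explains why the conventions are needed.

\section{The orbifold and its dual}

We follow \cite[\S\S 2.5, 3.2, 3.4]{Ka2} and write $\ee[t]=\exp(2\pi\sqrt{-1}\,t)$.

\subsection{The singularities}\label{list}
Let $q_i$ be the degree of the $i$--th variable. The Milnor ring $M_f$ has top degree $d=\sum_i(1-2q_i)$. There are three normal forms.
\begin{itemize}
\item Pham: $f=\sum x_i^{p_i}$ with pairwise coprime $p_i\ge2$, and $q_i=1/p_i$. This includes $A_n,E_6,E_8$. The monomials $\prod x_i^{k_i}$ with $0\le k_i\le p_i-2$ form a basis. By coprimality their degrees are distinct modulo $\Z$.
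\item $D_{n+1}$: $f=x^n+xy^2$ with $n\ge3$, and $q=(\frac1n,\frac{n-1}{2n})$. The relations are $xy=0$ and $y^2=-nx^{n-1}$. A basis is $1,x,\dots,x^{n-1},y$.
\item $E_7$: $f=x^3+xy^3$ and $q=(\frac39,\frac29)$. The relations are $xy^2=0$ and $y^3=-3x^2$. A basis is $1,y,x,y^2,xy,x^2,x^2y$, with $9\deg=0,2,3,4,5,6,8$.
\end{itemize}
We normalize the residue to be $1$ on the top basis monomial. The algebra $M_f^{(a,c)}$ is $M_f$ with the bi--grading $(-\deg,\deg)$.

\subsection{The orbifold}
Let $j=\diag(\ee[q_i])$ and $\G=\langle j\rangle$, with identity $e$. Write the entries of $g\in\G$ as $g_i=\ee[\nu_i]$ with $0\le\nu_i<1$. Let $N_g$ be the number of variables fixed by $g$, and $f_g$ the restriction of $f$ to them. Then $f_g$ is $f$ or a coprime Pham polynomial, possibly in no variables. Set
$$
A_g=M_{f_g},\qquad \G M_f=\bigoplus_{g\in\G}A_g,\qquad
d_g=\sum_{g_i=1}(1-2q_i),\qquad s_g=\sum_{g_i\ne1}(\nu_i-q_i).
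$$
The action depends on a homomorphism $\s:\G\to\Z/2\Z$. We take $\s(j)=1$ for $D_{n+1}$ with $n$ even, as in \cite[\S4.6]{Ka2}, and $\s=0$ otherwise. The character and the action are
\begin{equation}\label{action}
\chi(h)=(-1)^{\s(h)}\det h,\qquad
\varphi_h(a)=(-1)^{\s(h)\s(g)}\prod_{g_i\neq1}h_i^{-1}\cdot h^*a\quad(a\in A_g),
\end{equation}
where $h^*x_i=h_ix_i$. In particular $\varphi_{g^{-1}j}(a)=\ee[\deg a+s_g]\,a$, which is the $\G$--Euler condition.

\subsection{The dual}
The dual $V=\bigoplus V_g$ has the sectors $V_{gj}=A_g$ and the action $\cp=\chi\varphi$. Thus for $a\in A_g$
\begin{equation}\label{dualaction}
\cp_h(a)=(-1)^{\s(h)(\s(g)+1)}\prod_{g_i=1}h_i\cdot h^*a .
\end{equation}
The bi--degree and the parity of $a$ are
$$
(Q,\bar Q)=(\deg a+s_g-d,\ \deg a+s_{g^{-1}}),\qquad \tilde a=N_g+\s(gj)\bmod 2 .
$$
This is the parity of the orbifold, shifted so that $V_e=A_{j^{-1}}=\C1$ is even. The metric $\eta$ is the sum of the residue pairings $A_g\otimes A_{g^{-1}}\to\C$. As in \cite[\S4.1]{Ka2}, it is normalized on the dual so as to be symmetric.

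The \emph{degree} $|a|$ of a homogeneous vector consists of its sector in $V$, its parity and its bi--degree. We write degrees additively. By \S\ref{list} the non--zero homogeneous components of $V$ are lines, with one exception. For $D_{n+1}$ with $n=2m+1$ there is the plane
$$
P=\langle x^m,y\rangle\subset A_e ,
$$
on which $\G$ acts trivially and $\eta$ is non--degenerate. By a \emph{basis vector} we mean a generator of one of these lines, or of one of the two isotropic lines of $P$.

\subsection{Degenerate $\G$--Frobenius algebras}

\begin{df}
A \emph{degenerate $\G$--Frobenius algebra structure of degree $j$} on $V$, or a \emph{structure} for short, consists of an associative product with unit $1$ which adds degrees, and a pairing $\eta'$, such that:
\begin{itemize}
\item[(a)] $ab=(-1)^{\tilde a\tilde b}\cp_g(b)\,a$ for $a\in V_g$;
\item[(b)] $\eta'$ pairs $V_g$ with $V_{g^{-1}j^2}$, $\eta'(ab,c)=\eta'(a,bc)$, and $\eta'=\eta$ on $V^\G$;
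\item[(c)] $\G$ preserves $1$, the product and $\eta$, and $gj^{-1}$ acts trivially on $V_g$;
\item[(d)] $\STr(\cp_{hj^{-1}}|V_g)=\STr(\cp_{g^{-1}j}|V_h)$ for all $g,h$.
\end{itemize}
\end{df}

The general trace axiom also involves multiplication by an element of $V_{[g,h]}$, which here is a scalar.

\begin{df}\label{max}
A structure is \emph{maximally non--degenerate} if, for basis vectors $a,b$, the equation $ab=0$ implies $a*b=0$ in every structure $*$ with the same $\eta'$. It is \emph{projectively unique} if every maximally non--degenerate $*$ with this $\eta'$ satisfies $\C(a*b)=\C(ab)$ for all basis vectors $a,b$. When $P$ is present, $*$ may first be transported by the isometry which rescales the two isotropic lines by some $\lambda$ and $\lambda^{-1}$.
\end{df}

\section{The gradings and the multiplication}

\subsection{The weight and the charge}
We call $w=\frac12(\bar Q-Q)$ the \emph{weight} and $v=\frac12(\bar Q+Q)$ the \emph{charge}.

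\begin{lm}
For homogeneous $a\in A_g$,
\begin{gather}
w(a)=\frac d2-\sum_{g_i\neq1}\Big(\nu_i-\frac12\Big),\qquad v(a)=\deg a-\frac{d_g}2,\label{wv}\\
\cp_j(a)=(-1)^{\tilde a}\,\ee[v(a)]\,a.\label{key}
\end{gather}
\end{lm}

\begin{proof}
Inverting $g$ replaces each non--zero $\nu_i$ by $1-\nu_i$, which gives \eqref{wv}. For \eqref{key}, insert $\sum_{g_i=1}q_i=\frac12(N_g-d_g)$ and $\s(j)(\s(g)+1)=\s(gj)$ into \eqref{dualaction}.
\end{proof}

In particular, homogeneous vectors with $\eta(a,b)\neq0$ have equal parities, opposite charges and weights adding up to $d$.

\subsection{The axioms}

\begin{lm}\label{axioms}
An associative product with unit $1$ which adds degrees belongs to a structure if and only if it satisfies {\rm(a)} and
\begin{equation}\label{frob}
\eta(1,ab)=\eta(a,b)\qquad\text{for }a,b\in V^\G .
\end{equation}
One can then take $\eta'(a,b)=\eta(1,ab)$.
\end{lm}

\begin{proof}
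In a structure, (b) gives \eqref{frob}. Conversely, \eqref{frob} gives (b) for the stated $\eta'$. The first part of (c) follows from \eqref{key}, and the second from \eqref{dualaction} with $h=g$.

Axiom (d) says that $\STr(\cp_h|A_g)=\STr(\cp_{g^{-1}}|A_h)$. The derivatives $\partial_if_g$ form a regular sequence, with degrees $1-q_i$ and $h^*$--eigenvalues $h_i^{-1}$. So the graded trace of $\prod_{g_i=1}h_i\cdot h^*$ on $A_g$ is $\prod_{g_i=1}(h_i-t^{1-q_i})/(1-h_it^{q_i})$. Letting $t\to1$ gives
$$
\STr(\cp_h|A_g)=(-1)^{\s(g)\s(h)+\s(g)+\s(h)+\s(j)}\prod_{g_i=h_i=1}\Big(1-\frac1{q_i}\Big).
$$
This is unchanged when $(g,h)$ is replaced by $(h,g^{-1})$.
\end{proof}

\subsection{Twisted commutativity}
Let $\psi_b$ be the character by which $\G$ acts on a homogeneous vector $b$. For $a\in V_g$ set $\kappa(a,b)=(-1)^{\tilde a\tilde b}\psi_b(g)$. By \eqref{key}, $\kappa$ is bi--multiplicative in the degrees. Axiom (a) reads $ab=\kappa(a,b)\,ba$.

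\begin{lm}\label{kappa}
Let $a\in V_g$ and $b\in V_h$ be homogeneous, and suppose that the degree $|a|+|b|$ occurs in $V$.
\begin{enumerate}
\item If $\eta(a,b)\ne0$, then $\kappa(a,b)=\ee[v(b)]$.
\item If $v(a)=0$, and either $a$ is even or $v(b)=0$, then $\kappa(a,b)=\kappa(b,a)=1$.
\end{enumerate}
\end{lm}

\begin{proof}
By the second part of (c) we have $\psi_a(g)=\psi_a(j)$, $\psi_b(h)=\psi_b(j)$ and $(\psi_a\psi_b)(gh)=(\psi_a\psi_b)(j)$. Hence $\psi_a(h)\psi_b(g)=1$.

In (1), $g=j^2h^{-1}$, so $\psi_b(g)=\psi_b(j)$ and \eqref{key} applies. In (2), if one of the vectors is even of charge $0$, its character is trivial, so $\psi_a(h)=\psi_b(g)=1$. Otherwise both are odd of charge $0$. Then $\psi_a=\psi_b$, so $\psi_b(g)=\psi_a(j)=-1$ and $\psi_a(h)=-1$.
\end{proof}

\subsection{The multiplication}
Write $V=C\oplus R$, where $C$ is the part of charge $0$ and $R$ is the sum of the parts of non--zero charge. The two summands are orthogonal.

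\begin{prop}\label{ext}
Assume that
\begin{itemize}
\item[(i)] $C$ has a commutative associative product with unit $1$ which adds degrees, and $\eta(1,cc')=\eta(c,c')$;
\item[(ii)] $R$ is a graded $C$--module, $C$ acts by $\eta$--self--adjoint operators, and its odd elements act by zero;
\item[(iii)] $d<1$, and all weights in $R$ exceed $d/4$.
\end{itemize}
For $c\in C$ and homogeneous $a,b\in R$ put $ac=ca$, and define $ab\in C$ by
\begin{equation}\label{product}
\eta(c,ab)=\ee[v(b)/2]\,\eta(ca,b)\qquad\text{for all }c\in C .
\end{equation}
This is a structure on $V$, with $\eta'(a,b)=\ee[v(b)/2]\,\eta(a,b)$. Its invariants are the even part of $C$.
\end{prop}

\begin{proof}
Since $|v|\le d/2<1/2$, the invariants are the even part of $C$ by \eqref{key}. So \eqref{frob} holds. The product adds degrees because $\eta$ is homogeneous.

By self--adjointness the map $R\times R\to C$ is $C$--bilinear. This gives associativity when at least one of the three factors lies in $C$. A product of three elements of $R$ lies in $R$ and has weight above $3d/4$. It vanishes, since by (iii) and the pairing $\eta$ all weights in $R$ are below $3d/4$.

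Axiom (a) follows from Lemma \ref{kappa}(2) when one factor lies in $C$. Let $a,b\in R$, with $ab$ or $ba$ non--zero. Then $\eta(ca,b)=\eta(cb,a)\neq0$ for some homogeneous $c\in C$, which is even by (ii). So $v(a)=-v(b)$, and \eqref{product} gives $ab=\ee[v(b)]\,ba$. By Lemma \ref{kappa}, $\kappa(a,b)=\kappa(ca,b)/\kappa(c,b)=\ee[v(b)]$. Now apply Lemma \ref{axioms}.
\end{proof}

\subsection{Full structures}\label{full}
A pair $(a,b)$ of basis vectors is \emph{admissible} if the degree $|a|+|b|$ occurs in $V$ and $a,b$ do not lie on the same line of $P$. Every other pair has product zero in every structure. For a line of $P$ this follows from \eqref{frob}, because the product lies in the line $V_{j^2}$ dual to $1$.

We call a structure \emph{full} if $ab\ne0$ for all admissible pairs. \emph{A full structure is maximally non--degenerate}, even in comparison with structures having a different $\eta'$.

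\begin{rk}\label{inner}
In Proposition \ref{ext}, suppose that all sectors other than $V_e$ have positive weight. Dually, all sectors other than $V_{j^2}$ then have weight below $d$. An admissible pair of total weight $d$ therefore has $\eta(a,b)\ne0$, and so $\eta(1,ab)\neq0$. By (a) and the unit axiom, fullness need only be checked for pairs with
$$
0<w(a)\le w(b),\qquad w(a)+w(b)<d .
$$
\end{rk}

\section{The mirror theorem}

\begin{thm}[Kaufmann]
Let $f$ be one of $A_n,D_n,E_6,E_7,E_8$ or a Pham singularity with pairwise coprime exponents, and let $\G=\langle j\rangle$.
\begin{enumerate}
\item The invariants of $\G M_f$ are spanned by the unit, and so form the Frobenius algebra $A_1$.
\item The dual $V$ carries a projectively unique maximally non--degenerate degenerate $\G$--Frobenius algebra structure of degree $j$.
\item $V^\G\simeq M_f^{(a,c)}$ as bi--graded Frobenius algebras.
\end{enumerate}
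\end{thm}

We prove (1) in \S\ref{orb}. In \S\S\ref{AD}--\ref{pham} we construct a full structure satisfying (3). Uniqueness is proved in \S\ref{unique}.

\subsection{The invariants of the orbifold}\label{orb}
By \eqref{action}, $g$ acts on $A_g$ by the scalar $\chi(g)^{-1}$. The value $\chi(j)$ is $\ee[\sum1/p_i]$ in the Pham case and $\ee[5/9]$ for $E_7$. For $D_{n+1}$ it is $\ee[\frac{(n+1)/2}{n}]$ if $n$ is odd and $\ee[\frac1{2n}]$ if $n$ is even. In each case it has the same order as $j$. So $\chi$ is faithful, and all invariants lie in $A_e$. There $j$ acts by $\ee[\deg]$, and by \S\ref{list} only the constants have integral degree.

\subsection{The case of $A$ and $D$}\label{AD}
We show that $C$ has a homogeneous basis consisting of $z_0=1,z_1,\dots,z_r$, where $r=d\,|\G|$, and at most one further vector $u$, such that:
\begin{itemize}
\item $|z_k|$ is additive in $k$, and $w(z_k)=k/|\G|$;
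\item $\eta(z_k,z_l)=\delta_{k+l,r}$, $\eta(z_k,u)=0$ and $\eta(u,u)=1$;
\item $u$ and all of $R$ have weight $d/2$.
\end{itemize}

\subsubsection{The sectors for $x^p$}
For $0\le k\le p-2$ let $z_k=1\in V_{j^{-k}}=\C$. It is even, and has weight $k/p$ by \eqref{wv}. The remaining sector $V_j=M_f$ is odd of weight $d/2$. It meets $C$ only for $p$ even, in the line of $u=x^{(p-2)/2}$.

\subsubsection{The sectors for $x^n+xy^2$}
Put $g(t)=\diag(\ee[-2t],\ee[t])$. Then $j=g(d/2)$. So $|\G|$ is $n$ for $n$ odd and $2n$ for $n$ even, and $\gamma=g(1/|\G|)$ generates $\G$. By \eqref{wv}, $A_{g(t)}$ has weight $d/2+t$ for $|t|<1/2$. Hence for $0\le k\le r$ the sector $V_{\gamma^k}$ has weight $k/|\G|$, and its parity is $k\s(\gamma)$.

For $k\neq r/2$ this sector is $\C$, and we let $z_k$ be its element $1$. For $k=r/2$ it is $M_f$, and we put $z_{r/2}=y/\sqrt{-n}$. If $n$ is odd, these are all the sectors, and $u=x^{(n-1)/2}\in M_f$. If $n$ is even, there is one more sector, $A_{g(1/2)}=M_{x^n}$. It is even of weight $d/2$, and we take $u=x^{(n-2)/2}$ in it.

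\subsubsection{The multiplication}
Put $z_k=0$ for $k>r$ and define
$$
z_kz_l=z_{k+l},\qquad z_ku=0\quad(k>0),\qquad u^2=z_r .
$$
Let $u$ and the $z_k$ with $k>0$ act on $R$ by zero. (If $r=0$, then $f=x^2$ and $R=0$.) Proposition \ref{ext} gives a structure on $V$.

For $x^p$ the invariants are $\C[z_1]/(z_1^{p-1})=M_f$. For $D_{n+1}$ they are $\C[X,u]/(Xu,u^2-X^{n-1})$, where $X=z_1$ for $n$ odd and $X=z_2$ for $n$ even. This is $M_f$ via $x\mapsto X$, $y\mapsto\sqrt{-n}\,u$. Both isomorphisms are isometries and take $\deg$ to $w$. Since $(Q,\bar Q)=(-w,w)$ on $C$, this proves (3).

\subsubsection{Fullness}
For $f=x^2$ we have $V=\C[u]/(u^2-1)$, which is full. Otherwise take an admissible pair as in Remark \ref{inner}. We argue up to scalars. Since $w(a)<d/2$, we have $a=z_k$ with $k>0$. If $w(b)\neq d/2$, then $b=z_l$ with $k+l<r$, so $ab\ne0$. If $w(b)=d/2$, the component of degree $|a|+|b|$ is spanned by some $z_{k+l}$, so $|b|=|z_l|$. Then $b=z_l$, or $b=z_l\pm\sqrt{-1}\,u\in P$. In either case $ab=z_{k+l}\neq0$.

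\subsection{The case of $E_7$}
Here $d=8/9$, and \eqref{wv} gives
$$
\begin{array}{c|ccccccccc}
k&0&1&2&3&4&5&6&7&8\\ \hline
A_{j^k}&M_f&\C&\C&M_{x^3}&\C&\C&M_{x^3}&\C&\C\\
18w&8&16&6&5&4&12&11&10&0
\end{array}
$$
So the sector of weight $w$ is $V_{j^{-18w}}$, and its parity is $18w$. A product therefore adds degrees as soon as it adds weights and charges.

The space $C$ is spanned by the six lines and $y^2\in A_e$. It is even, and its weights are exactly the seven degrees of $M_f$. Choose an isometry $M_f\to C$ taking $1$ to $1$ and $\deg$ to $w$, and transport the product. Let $X,Y$ be the images of $x,y$. On $R$, let $Y$ act by zero. Let $X$ act by the identity map $A_{j^3}\to A_{j^6}$ of $M_{x^3}$, and by zero on the other sectors. This is a self--adjoint action of $M_f/(y,x^2)$. The weights in $R$ are at least $5/18>d/4$. So Proposition \ref{ext} gives a structure, and it satisfies (3).

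By the table, the admissible pairs left by Remark \ref{inner} have $18w$ equal to
$$
(4,4),\quad(4,6),\quad(4,8),\quad(6,6),\quad(5,6)\quad\text{or}\quad(5,5).
$$
In the first four cases both vectors lie in $C$, since charges add. The products are then $Y^2,XY,Y^3,X^2$ up to scalars, and these are non--zero. In the fifth case the product is $Xa\ne0$. In the last case the charges are opposite, so $\eta(Xa,b)\neq0$, and $ab\ne0$ by \eqref{product}. Thus the structure is full.

\subsection{The Pham singularities, including $E_6$ and $E_8$}\label{pham}
By coprimality, $\G$ is the product of the groups of the summands $x_i^{p_i}$. So $V$, with its gradings, action and metric, is the tensor product of their duals. Give it the tensor product of the super--algebras of \S\ref{AD}. Axiom (a) passes to this product. The invariants are the tensor product of the invariants, which are even. Hence \eqref{frob} and (3) hold, and Lemma \ref{axioms} gives a structure.

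For fullness, let $a=\bigotimes a_i$, $b=\bigotimes b_i$ and $c=\bigotimes c_i$ be basis vectors with $|a|+|b|=|c|$. By \eqref{key}, $\psi_a\psi_b=\psi_c$. So in each factor both the sectors and the characters of $a_i,b_i$ multiply to those of $c_i$. In the factor for $x^p$, the $z_k$ are invariant. The monomials $x^k\in V_j$ have the distinct non--trivial characters $j\mapsto\ee[(k+1)/p]$. This leaves three possibilities, up to scalars.
\begin{itemize}
\item $c_i\in V_j$. Then one of $a_i,b_i$ lies in $V_j$, so the other lies in $V_e=\C1$. Hence $a_ib_i=c_i$.
\item $c_i\notin V_j$, but $a_i$ or $b_i$ lies in $V_j$. Then both do, and their characters are inverse. So $\eta(a_i,b_i)\ne0$ and $a_ib_i=z_r=c_i$.
\item $(a_i,b_i,c_i)=(z_k,z_l,z_m)$. Then either $k+l=m$ and $a_ib_i=c_i$, or $k+l=m+p$ and $w(a_i)+w(b_i)=w(c_i)+1$.
\end{itemize}
Since $w(a)+w(b)=w(c)$, the very last alternative occurs in no factor. So $ab\neq0$.

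\subsection{Uniqueness}\label{unique}
Let $*$ be another maximally non--degenerate structure with the same $\eta'$. Since ours is full, so is $*$. For an admissible pair, $a*b$ and $ab$ are then non--zero vectors of the same degree. They are proportional unless they lie in $P$ and neither factor is in $\C1$.

This leaves the products $z_k*z_{m-k}$, $0<k<m$, for $D_{n+1}$ with $n=2m+1$. By fullness and associativity they are all proportional to $z=z_{m-1}*z_1$. For each basis vector $b\in P$,
$$
\eta(z,b)=\eta(z_{m-1},z_1*b)\neq0 .
$$
So $z$, like $z_m$, has non--zero components on both isotropic lines. A rescaling by $\lambda,\lambda^{-1}$ therefore takes $\C z$ to $\C z_m$. This proves (2).

Finally, (3) holds for $*$ as well. Let $X_i\in V^\G$ be the images of the variables under our isomorphism. Under $*$ they commute and satisfy the monomial relations of \S\ref{list}, and the top monomial is non--zero. The two sides of the binomial relation, if there is one, are non--zero and proportional. If there is no plane $P$, this is immediate from (2). If there is, we have $z_1^{*m}\in\C^*z_m$ after the rescaling. Then \eqref{frob} gives $z_1^{*2m}\ne0$ and $u*u\neq0$, while $\eta(z_1^{*(m-1)},z_1*u)=\eta(z_1^{*m},u)=0$ gives $z_1*u=0$.

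After rescaling the image of $y$ we thus obtain a graded homomorphism $M_f\to(V^\G,*)$. It is non--zero on the socle, hence injective, and bijective by dimension. By \eqref{frob}, a substitution $x_i\mapsto t^{q_i}x_i$ makes it an isometry. \qed

\section{Remarks on the conventions}

\subsection{The signs}
For $D_{n+1}$ with $n$ even and $\s=0$, all $z_k$ would be even and $u$ odd. The invariants would then be those of $A_{2n-1}$, in agreement with \cite{Ka2,FJR}. So $\s\neq0$ is necessary in this case. The super--trace is also necessary. For $x^p$ and $(g,h)=(j,j^2)$, the ordinary traces in (d) are $-1$ and $1$.

\subsection{The basis vectors}
Consider $D_{n+1}$ with $n=2m+1\ge5$. The rotations of $P$ preserve all the linear data but move the line of $z_1z_{m-1}$. So the rescaling in Definition \ref{max} cannot be omitted.

Nor can maximality be tested on arbitrary vectors. In any structure, $z_1$ maps $P$ into a line, and so kills some non--zero $b\in P$. For degree reasons, the elements of $C$ of positive weight kill $R$. Hence the product on $C$ may be replaced by any rotation of ours without changing $\eta'$, and a suitable rotation has $z_1b\ne0$.

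\subsection{The second metric}
Our $\eta'$ is non--degenerate. For $A_n$, Kaufmann takes instead the pairing $\eta'_0$ which equals $\eta$ on $V^\G$ and annihilates the other eigenspaces. His algebra is ours with $V_jV_j$ set to zero. Since $\eta'_0$ forces these products to vanish, the arguments above show that it is maximally non--degenerate and projectively unique for $\eta'_0$.

For $E_6$, however, $\eta'_0$ admits no maximally non--degenerate structure. Let $a,b$ be the two basis vectors of $V_j$ in the factor for $x^3$, and let $c$ be one in the factor for $y^4$. Then $a,b,c,bc,abc$ are non--invariant basis vectors of $V$. Take $(s,t)=(b,c)$ or $(a,bc)$. Keep the products with $1$, the products of invariants, $st$ and $ts$, and set all other products of basis vectors to zero. By Lemma \ref{axioms} this is a structure with second metric $\eta'_0$. A maximally non--degenerate $*$ would therefore have $a*(b*c)\neq0$, and so $a*b$ would be a non--zero invariant. This is impossible, because $\eta(a*b,z)=\eta'_0(a,b*z)=0$ for all $z\in V^\G$.

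\end{document}
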